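\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\frakD}{\mathfrak{D}}
\DeclareMathOperator{\wt}{wt}

\title{Cluster scattering coefficients via the cycle lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the structure theorem of Burcroff--Lee--Mou--Musiker--Reineke for the coefficients of rank-2 cluster scattering diagrams, assuming only that the diagram exists and is unique. Positivity is reduced to the cycle lemma and one inequality, and the leading terms are read off from a pair of functional equations. The same equations yield the closed formulas conjectured by Elgin--Reading--Stella without the use of quiver moduli.
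\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

A rank-2 scattering diagram records how the product of two automorphisms of a formal torus refactors in order of slope \cite{KS,GPS}. The diagram $\frakD_{(b,c)}=\frakD(1+x^b,1+y^c)$ governs the cluster algebra $\mathcal A(b,c)$ \cite{GHKK}. Its wall-functions can be computed order by order, but the recursion involves cancellation and obscures their dependence on $b$ and $c$.

Elgin, Reading, and Stella \cite{ERS} made eighteen conjectures about this dependence. Burcroff, Lee, Mou, Musiker, and Reineke \cite{BLMMR} proved a structure theorem for the coefficients and settled fourteen of the conjectures, drawing on the tight grading formula of \cite{BLM,BLM2} and on quiver moduli \cite{RW}. The purpose of this paper is to prove these results from first principles.

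\subsection{The conjectures}

Let $d,e$ be coprime positive integers and put $g=\gcd(db,ec)$. The wall-function of $\frakD_{(b,c)}$ on $\R_{\le0}(db,ec)$ has the form
\[
1+\sum_{k\ge1}\tau(kd,ke)\,x^{kdb}y^{kec}.
\]
Once $\tau(i,j)$ is written as a polynomial in $b,c,g$, we denote its coefficient of $g^n$ by $\tau(i,j;n)$. A polynomial has \emph{leading term} $b^jc^i$ if it has degree $j$ in $b$ and degree $i$ in $c$, and this monomial occurs in it. With $M=(b-1)(c-1)$ and the numbering of \cite{ERS}, the fourteen statements are as follows.
\begin{itemize}[leftmargin=5.5em,itemsep=0.5ex]
\item[\textbf{C1--C3}.] $\tau(i,j)$ is a polynomial in $b,c,g$, divisible by $g$, of respective degrees $j-1$, $i-1$, $\gcd(i,j)$.
\item[\textbf{C6}.] $\tau(i,1)=\frac gc\binom ci$.
\item[\textbf{C7, C8}.] $\tau(i,i)=\frac{g}{Mi+g}\binom{Mi+g}{i}=\sum_{\ell\ge0}\frac{g}{\ell+1}\binom{i-1}{\ell}\binom{(M-1)i+g-1}{\ell}$.
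\item[\textbf{C9}.] $\tau(i,i-1)=\frac{g}{i(ib-i+1)}\binom{(ib-i+1)(c-1)}{i-1}$.
\item[\textbf{C14}.] $\tau(i,j;n)$ has leading term $b^{j-n}c^{i-n}$ for $1\le n\le\gcd(i,j)$.
\item[\textbf{C15}.] $\tau(kd,ke;k)=\tau(d,e;1)^k/k!$.
\item[\textbf{C17}.] $(k-2)!\,\tau(ki,k;k-1)$ equals $\tau(i,1;1)^{k-1}$ times a polynomial independent of $k$.
\item[\textbf{C18}.] $\tau(kd,ke;k-1)$ is the product of a polynomial independent of $k$ and of factors of $\tau(d,e;1)$.
\end{itemize}
The other three, \textbf{C5}, \textbf{C10}, and \textbf{C16}, are obtained from \textbf{C6}, \textbf{C9}, and \textbf{C17} by exchanging $b$ with $c$ and the two arguments of $\tau$ with each other.

\subsection{Main results}

Write the wall-function of $\frakD^\circ_{(c,b)}=\frakD((1+x)^c,(1+y)^b)$ on $\R_{\le0}(d,e)$ as
\[
f^\circ=1+\sum_{k\ge1}\varrho(kd,ke)\,t^k,\qquad t=x^dy^e.
\]
We abbreviate $\varrho_k=\varrho(kd,ke)$ and $\tau_k=\tau(kd,ke)$. The main theorem of \cite{BLMMR} is the following.

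\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}[font=\upshape]
\item There are integers $\lambda(\mu,\nu)\ge0$, indexed by pairs of partitions, with
\[
\varrho_k=\sum_{\mu\vdash kd}\sum_{\nu\vdash ke}\lambda(\mu,\nu)\prod_{p\in\mu}\binom cp\prod_{q\in\nu}\binom bq\ \in\ bc\cdot\Q[b,c].
\]
This polynomial has leading term $b^{ke}c^{kd}$, with positive coefficient.
\item One has
\begin{align*}
\tau_k&=\sum_{\ell=1}^k\binom{g/(bc)}{\ell}\sum_{k_1+\dots+k_\ell=k}\varrho_{k_1}\cdots\varrho_{k_\ell}\\
&=g\sum_{\ell=1}^k\frac{(g-bc)\cdots(g-(\ell-1)bc)}{\ell!}\sum_{k_1+\dots+k_\ell=k}\frac{\varrho_{k_1}}{bc}\cdots\frac{\varrho_{k_\ell}}{bc},
\end{align*}
where the $k_r$ are positive. This is an element of $\Q[b,c,g]$ of degree $k$ in $g$.
\item In the expansion $\tau_k=\sum_{n=1}^k\tau_k(n)g^n$, the polynomial $\tau_k(n)\in\Q[b,c]$ has leading term $b^{ke-n}c^{kd-n}$, with positive coefficient.
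\item For $1\le n\le k$,
\[
\tau_k(n)=\frac1{n!}\sum_{k_1+\dots+k_n=k}\tau_{k_1}(1)\cdots\tau_{k_n}(1).
\]
\end{enumerate}
\end{thm}

In \cite{BLMMR}, the formula in (1) is a specialization of \cite[Theorem 5.17]{BLM2}, which is reached there after a development of broken lines, theta functions, and greedy elements. The leading coefficient in (1) is found through two lemmas on the shape of tight gradings, and (3) through an asymptotic count of tilings. We use none of these. Instead we cut the ordered product of walls in two at the slope $e/d$ and apply the resulting identity twice.
\begin{itemize}
\item Applied to a sum over gradings, it proves the formula in (1), for arbitrary initial functions and with the same integers $\lambda(\mu,\nu)$ as in \cite{BLMMR}. The only combinatorial input is Lemma~\ref{lem:walk}.
\item Applied to $x$ and $y$, it gives two functional equations. These show that the wall-functions of $\frakD(\exp x,\exp y)$ have logarithms with positive coefficients, which accounts for all the leading terms at once.
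\end{itemize}
The proof is complete at the end of Section~\ref{sec:proof}. In Section~\ref{sec:closed} we solve the same equations at slope $1$ and so recover the second theorem of \cite{BLMMR}.

\begin{thm}\label{thm:conj}
Statements \textbf{\upshape C1--C3}, \textbf{\upshape C5--C10}, and \textbf{\upshape C14--C18} hold.
\end{thm}

\begin{rem}
The closest earlier work is \cite{BLM,BLM2}. Theorem~\ref{thm:count} is a form of the formula found there, and the use of shadowed gradings with $ed_1-dd_2=1$ is due to those authors. Compatibility, together with the divisibility and support properties that Lemma~\ref{lem:walk} expresses, goes back to Lee--Li--Zelevinsky \cite{LLZ} and Rupel \cite{Rup}. Recognizing a theta function by its support is the idea of \cite{CGM}. Two proofs of the formula appear in \cite{BLM2}. We have not compared Section~\ref{sec:gradings} in detail with the second of them, and the two may well share a strategy; what we offer is a complete argument of about a page. The change-of-lattice is from \cite{GHKK}, and parts (2) and (4) are deduced from it as in \cite{BLMMR}. The splitting of logarithms in Section~\ref{sec:proof} is a formal Wiener--Hopf factorization. Akagi \cite{Aka} proved several of the conjectures by another method.
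\end{rem}

\section{Scattering diagrams and their splitting}\label{sec:split}

\subsection{The ordered factorization}

Let $\Bbbk$ be a field of characteristic zero and $R=\Bbbk[[x,y]]$. Given a primitive vector $(d,e)\in\Z_{\ge0}^2$ and a series $f\in\Bbbk[[x^dy^e]]$ with constant term $1$, define a continuous automorphism of $R$ by
\[
T_{(d,e),f}\colon\ x^iy^j\longmapsto x^iy^jf^{\,dj-ei}.
\]
It extends to $R[x^{-1},y^{-1}]$ by the same formula, and its inverse is $T_{(d,e),1/f}$. Products of automorphisms are compositions. For
\[
P_1=\sum_{k\ge0}p_{1,k}x^k,\qquad P_2=\sum_{k\ge0}p_{2,k}y^k,\qquad p_{1,0}=p_{2,0}=1,
\]
put $T_1=T_{(1,0),P_1}$ and $T_2=T_{(0,1),P_2}$. Thus $T_1$ fixes $x$ and sends $y$ to $yP_1$, while $T_2$ fixes $y$ and sends $x$ to $x/P_2$.

The one result that we quote for Theorem~\ref{thm:main} is the one that defines the diagram.

\begin{thm}[\cite{KS}; see {\cite[Theorem 1.4]{GPS}}]\label{thm:KS}
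There are unique series $f_{(d,e)}\in\Bbbk[[x^dy^e]]$ with constant term $1$, one for each primitive $(d,e)\in\Z_{\ge0}^2$, such that $f_{(1,0)}=P_1$, $f_{(0,1)}=P_2$, and
\begin{equation}\label{eq:KS}
T_1T_2=\prod_{(d,e)}T_{(d,e),f_{(d,e)}},
\end{equation}
where the slope $e/d$ decreases from left to right.
\end{thm}

The product converges $(x,y)$-adically, and the $f_{(d,e)}$ are the \emph{wall-functions} of $\frakD(P_1,P_2)$.

\begin{lem}[Change-of-lattice]\label{lem:lattice}
We have $1+\sum_{k\ge1}\tau_kt^k=(f^\circ)^{g/(bc)}$.
\end{lem}

\begin{proof}
Let $\iota$ be the substitution $x\mapsto x^b$, $y\mapsto y^c$. To each factor $T=T_{(d,e),f}$ of \eqref{eq:KS} for $\frakD^\circ_{(c,b)}$, associate the automorphism $T'$ with vector $(db,ec)/g$ and function $\iota(f)^{g/(bc)}$, where $g=\gcd(db,ec)$. This correspondence preserves the order of slopes and turns the initial functions into $1+x^b$ and $1+y^c$. Since $T'(x^b)=x^b\iota(f)^{-e}$ and $T'(y^c)=y^c\iota(f)^d$, we have $T'\iota=\iota T$. Hence the two sides of \eqref{eq:KS}, written for the $T'$, agree on $x^b$ and $y^c$. A series with constant term $1$ is determined by any of its positive powers, so they agree on $x$ and $y$. Now apply the uniqueness in Theorem~\ref{thm:KS}.
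\end{proof}

\subsection{Splitting at a slope}

From now on $d,e$ are fixed coprime positive integers, $t=x^dy^e$, and $f=f_{(d,e)}$. The \emph{height} of a Laurent monomial is
\[
h(x^iy^j)=dj-ei.
\]
Let $R_+\subset R$ consist of the series whose terms have height $\ge0$, and $R_-\subset R$ of those whose nonconstant terms have height $<0$. These are closed subrings, and $1$ is the only monomial lying in both. Keeping only the terms of height $0$ defines a ring homomorphism $\pi\colon R_+\to\Bbbk[[t]]$.

Write the right side of \eqref{eq:KS} as $\Theta_+\Theta_-$, where $\Theta_+$ is the product of the factors of slope at least $e/d$. Then
\begin{equation}\label{eq:split}
\Theta_+^{-1}T_1=\Theta_-T_2^{-1}.
\end{equation}

\begin{lem}\label{lem:split}
Let $z$ be a Laurent monomial.
\begin{enumerate}[font=\upshape]
\item $\Theta_\pm$ and its inverse map $zR_\pm$ to itself and preserve the coefficient of $z$.
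\item $\pi\bigl(\Theta_+(z)/z\bigr)=f^{h(z)}$ and $\pi\bigl(\Theta_+^{-1}(z)/z\bigr)=f^{-h(z)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Each factor of $\Theta_\pm$ multiplies every monomial by a power of its wall-function, which lies in $R_\pm$ and has constant term $1$. This gives (1). For the factors of $\Theta_+$ other than $T_{(d,e),f}$, the nonconstant terms of the wall-function have positive height. These factors therefore act trivially on $zR_+$ modulo terms of height greater than $h(z)$, which gives (2).
\end{proof}

\section{Wall-functions via gradings}\label{sec:gradings}

\subsection{Compatible gradings}

Fix positive integers $d_1,d_2$ and an irrational number $\varepsilon$, and consider the disjoint subsets
\[
E=\tfrac1{d_1}\Z,\qquad N=\varepsilon+\tfrac1{d_2}\Z
\]
of $\R$. A \emph{grading} is a function $\omega\colon E\cup N\to\Z_{\ge0}$ of period $1$. Its \emph{weight} is
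\[
\wt(\omega)=\prod_{v\in N/\Z}p_{1,\omega(v)}x^{\omega(v)}\prod_{u\in E/\Z}p_{2,\omega(u)}y^{\omega(u)}.
\]
Let $i(\omega)$ and $j(\omega)$ be the sums of $\omega$ over $N/\Z$ and $E/\Z$, which are the exponents of $x$ and $y$ in the weight. An \emph{interval} is a nonempty finite set $J$ of consecutive points of $E\cup N$. Writing $\omega(S)$ for the sum of $\omega$ over $S$, we put
\[
\alpha(J)=\omega(J\cap E)-|J\cap N|,\qquad \beta(J)=\omega(J\cap N)-|J\cap E|.
\]

\begin{defn}
An interval is \emph{bad} if $\alpha\ge0$ on all of its initial segments and $\beta\ge0$ on all of its final segments, the whole interval included. A grading is \emph{compatible} if it has no bad interval.
\end{defn}

The definition is invariant under the reflection $w\mapsto\varepsilon-w$, which exchanges the roles of $E$ and $N$, and of $d_1$ and $d_2$.

Suppose that $j(\omega)<d_2$. Reading $E\cup N$ from left to right, let $s$ be an integer walk that rises by $\omega(u)$ at $u\in E$ and falls by $1$ at each point of $N$. Let $s(w)$ be its value after the step at $w$. The change of $s$ across an interval $J$ is $\alpha(J)$.

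\begin{defn}
A point $v$ is \emph{free} if $s(v)<s(w)$ for all $w<v$. A grading is \emph{shadowed} if it is compatible, has $j(\omega)<d_2$, and vanishes at all free points.
\end{defn}

Free points lie in $N$ and depend only on $\omega|_E$. The zero grading is shadowed, since a bad interval would have to begin in $E$ and end in $N$, and then $\alpha<0$ on it. Part (1) of the next lemma is the cycle lemma \cite{DM}.

\begin{lem}\label{lem:walk}
Let $\omega$ be a grading, put $i=i(\omega)$ and $j=j(\omega)$, and assume $j<d_2$.
\begin{enumerate}[font=\upshape]
\item There are exactly $d_2-j$ free points in each period.
\item Changing $\omega$ at free points does not affect compatibility.
\item If $\omega$ is shadowed and nonzero, then $id_2<jd_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $s(w+1)=s(w)-(d_2-j)$, and every downward step has size $1$. So the walk attains each integer for a first time, and the points where this happens are exactly the free points. Thus $s$ is a bijection from the free points to $\Z$, and it turns translation by $1$ into translation by $-(d_2-j)$.

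(2) Inside a bad interval the walk never goes below its value just before the interval. So a bad interval contains no free point.

(3) Here $j>0$, since otherwise all of $N$ is free and $\omega=0$. The non-free points of $N$ form maximal runs $v+\frac1{d_2},\dots,v+\frac r{d_2}$, with $v$ free and $r\ge1$. For such a run, let $J$ be the interval of points in $(v,v+\frac r{d_2}]$. A first point of $J$ with $s<s(v)$ would be free, so $\alpha\ge0$ on every initial segment of $J$.

If $\beta(J)\ge0$, take the shortest initial segment $J'$ of $J$ with $\beta(J')\ge0$. Its proper initial segments have $\beta<0$, so all its final segments have $\beta\ge0$, and $J'$ is bad. Hence $\beta(J)<0$. The points of $J\cap E$ are spaced $1/d_1$ apart in an open interval of length $r/d_2$, so
\[
\omega(J\cap N)\le|J\cap E|-1<rd_1/d_2.
\]
Summing over the runs in one period gives $i<jd_1/d_2$.
\end{proof}

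\subsection{The counting formula}

\begin{thm}\label{thm:count}
Given $k\ge1$, choose $d_1>kd$ and $d_2>ke$ with $ed_1-dd_2=1$. Then the term of $f$ of degree $k$ in $t$ is $\sum\wt(\omega)$, summed over the shadowed gradings with $i(\omega)=kd$ and $j(\omega)=ke$.
\end{thm}

\begin{proof}
Let $z=x^{-d_1}y^{-d_2}$, which has height $1$, and let $I=(x^{d_1},y^{d_2})\subset R$. All our automorphisms multiply monomials by units, so they preserve $zI$. Let $Z$ be the sum of the weights of all compatible gradings, and $Z_+$ that of the shadowed gradings. Define $Z_-$ like $Z_+$, with the roles of $E$ and $N$ exchanged by the reflection.

By Lemma~\ref{lem:walk}(2), the compatible gradings with $j(\omega)<d_2$ arise from the shadowed ones by assigning arbitrary values to the free points. By Lemma~\ref{lem:walk}(1), summing over these values multiplies the weight by $P_1^{\,d_2-j(\omega)}$. This is also the factor by which $T_1^{-1}$ multiplies $z\wt(\omega)$. Together with the reflected statement, we obtain
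\begin{equation}\label{eq:two}
T_1^{-1}(zZ_+)\equiv zZ\equiv T_2(zZ_-)\pmod{zI}.
\end{equation}

Next we show that $Z_\pm\in R_\pm$, using the identity
\[
d_1\,h(x^iy^j)=d\,(jd_1-id_2)-i.
\]
By Lemma~\ref{lem:walk}(3), a nonconstant term of $Z_+$ has $id_2<jd_1$ and $j<d_2$, hence $i<d_1$. Its height therefore exceeds $-1$ and is nonnegative. By the reflected statement, a nonconstant term of $Z_-$ has $jd_1<id_2$, so its height is negative.

Apply the automorphism \eqref{eq:split} to \eqref{eq:two}:
\[
\Theta_+^{-1}(zZ_+)\equiv\Theta_-(zZ_-)\pmod{zI}.
\]
By Lemma~\ref{lem:split}(1), the left side lies in $zR_+$, the right side lies in $zR_-$, and both contain $z$ with coefficient $1$. They have no other monomial in common, and $I$ is a monomial ideal, so both are congruent to $z$. Hence $Z_+\equiv\Theta_+(z)/z\pmod I$, and Lemma~\ref{lem:split}(2) gives $\pi(Z_+)\equiv f\pmod I$. Since $t^k\notin I$, the theorem follows.
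\end{proof}

Fix one choice of $d_1,d_2,\varepsilon$ for each $(kd,ke)$. For $\mu\vdash kd$ and $\nu\vdash ke$, let $\lambda(\mu,\nu)$ be the number of shadowed gradings whose nonzero values on $N/\Z$ and $E/\Z$ are the parts of $\mu$ and $\nu$, respectively. Then, for all $P_1$ and $P_2$,
\begin{equation}\label{eq:universal}
[t^k]f=\sum_{\mu\vdash kd}\sum_{\nu\vdash ke}\lambda(\mu,\nu)\prod_{p\in\mu}p_{1,p}\prod_{q\in\nu}p_{2,q}.
\end{equation}
Taking the coefficients of $P_1$ and $P_2$ to be indeterminates shows that \eqref{eq:universal} determines $\lambda(\mu,\nu)$. These integers are therefore independent of our choices and coincide with those of \cite{BLM2,BLMMR}.

\begin{exmp}
Let $d=e=1$, $k=2$, and $(d_1,d_2)=(4,3)$. For small negative $\varepsilon$, one period reads $u_1u_2v_1u_3v_2u_4v_3$, with $u_r\in E$ and $v_r\in N$. Listing the values on the $u_r$ and then on the $v_r$, the shadowed gradings with $i=j=2$ are
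\[
(2,0,0,0;\,0,2,0),\quad(0,0,0,2;\,2,0,0),\quad(2,0,0,0;\,1,1,0),\quad(1,1,0,0;\,0,2,0).
\]
Thus $[t^2]f=2p_{1,2}p_{2,2}+p_{1,1}^2p_{2,2}+p_{1,2}p_{2,1}^2$, in agreement with the first table in \cite{BLMMR}.
\end{exmp}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Two functional equations}

For $F\in R$, let $[F]_+$ and $[F]_-$ be the sums of its terms of height $\ge0$ and $<0$, respectively. Put
\[
U=\Theta_+^{-1}(x)/x\in R_+,\qquad V=\Theta_-(y)/y\in R_-.
\]
Both series have constant term $1$.

\begin{lem}\label{lem:UV}
We have
\[
\log U=[\log P_2(yV)]_+,\qquad \log V=[\log P_1(xU)]_-,\qquad \pi(U)=f^e.
\]
\end{lem}

\begin{proof}
Applying \eqref{eq:split} to $x$ and to $y$ gives
\[
U=\frac{\Theta_-(x)}{x}\,P_2(yV),\qquad V=\frac{\Theta_+^{-1}(y)}{y}\,P_1(xU).
\]
By Lemma~\ref{lem:split}(1), the two fractions have constant term $1$ and lie in $R_-$ and $R_+$, respectively. Take logarithms, and apply $[\,\cdot\,]_+$ to the first equation and $[\,\cdot\,]_-$ to the second. The last claim is Lemma~\ref{lem:split}(2), as $h(x)=-e$.
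\end{proof}

\begin{prop}\label{prop:exp}
Let $\bar f$ be the wall-function $f_{(d,e)}$ of $\frakD(\exp x,\exp y)$, taken over $\Q$. Then $[t^k]\log\bar f>0$ for every $k\ge1$.
\end{prop}

\begin{proof}
The equations become $\log U=[yV]_+$ and $\log V=[xU]_-$. By induction on the degree, $\log U$ and $\log V$ have nonnegative coefficients. So the monomials occurring in $U$ are exactly the products of those occurring in $\log U$, and likewise for $V$. Note that $y$ occurs in $\log U$ and $x$ occurs in $\log V$.

We claim that every monomial of $R_+$ occurs in $U$ and every monomial of $R_-$ occurs in $V$. We use induction on the degree. A nonconstant monomial of $R_+$ has the form $ym$.
\begin{itemize}
\item If $h(m)\ge0$, then $m$ occurs in $U$, and hence so does $ym$.
\item If $h(m)<0$, then $m$ occurs in $V$, so $ym$ occurs in $\log U$ and hence in $U$.
\end{itemize}
In the same way, a nonconstant monomial of $R_-$ has the form $xm$. Either $h(m)<0$ and $m$ occurs in $V$, or $h(m)\ge0$ and $xm$ occurs in $\log V$. This proves the claim.

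Finally, $t^k/y$ has height $-d<0$, so
\[
e\,[t^k]\log\bar f=[t^k]\log U=[t^k/y]\,V>0.\qedhere
\]
\end{proof}

\subsection{The four statements}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The formula is \eqref{eq:universal} with $p_{1,p}=\binom cp$ and $p_{2,q}=\binom bq$. Each summand is divisible by $bc$ and has degree at most $ke$ in $b$ and at most $kd$ in $c$. The coefficient of $b^{ke}c^{kd}$ is obtained by replacing $\binom cp$ with $1/p!$ and $\binom bq$ with $1/q!$. By \eqref{eq:universal} again, it equals $[t^k]\bar f$, which is positive by Proposition~\ref{prop:exp}.

(2) Expand Lemma~\ref{lem:lattice} by the binomial theorem. Each $\varrho_k/(bc)$ is a polynomial by (1), and the coefficient of $g^k$ is $(\varrho_1/(bc))^k/k!\ne0$.

(4) Put $L=(\log f^\circ)/(bc)$. The expansion in (2) says that $1+\sum_k\tau_kt^k=\exp(gL)$, with $g$ treated as an indeterminate. So $\sum_k\tau_k(n)t^k=L^n/n!$ for every $n\ge1$. The case $n=1$ identifies $L$ with $\sum_k\tau_k(1)t^k$, and (4) follows.

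(3) We have just seen that
\[
bc\,\tau_k(1)=[t^k]\log f^\circ=\sum_{\ell=1}^k\frac{(-1)^{\ell-1}}{\ell}\sum_{k_1+\dots+k_\ell=k}\varrho_{k_1}\cdots\varrho_{k_\ell}.
\]
By the proof of (1), each product has leading term $b^{ke}c^{kd}$ with coefficient $\prod_r[t^{k_r}]\bar f$. The coefficient of $b^{ke}c^{kd}$ in the sum is therefore $[t^k]\log\bar f$, which is positive by Proposition~\ref{prop:exp}. This proves (3) for $n=1$. Every summand in (4) then has leading term $b^{ke-n}c^{kd-n}$ with positive coefficient, which proves the general case.
\end{proof}

\section{Closed formulas and the conjectures}\label{sec:closed}

In this section we prove Theorem~\ref{thm:conj}. Throughout, $P_1=(1+x)^c$ and $P_2=(1+y)^b$, so Lemma~\ref{lem:UV} reads
\begin{equation}\label{eq:bc}
\log U=b\,[\log(1+yV)]_+,\qquad \log V=c\,[\log(1+xU)]_-,\qquad \pi(U)=(f^\circ)^e.
\end{equation}

Statements \textbf{C1--C3} and \textbf{C14} are contained in Theorem~\ref{thm:main}(2) and (3). The cases $n=k$ and $n=k-1$ of part (4) give \textbf{C15} and
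\begin{equation}\label{eq:next}
\tau_k(k-1)=\frac{\tau_1(1)^{k-2}\,\tau_2(1)}{(k-2)!}\qquad(k\ge2),
\end{equation}
which is \textbf{C18}.

Exchanging $x$ and $y$ conjugates each factor of \eqref{eq:KS} to the inverse of a factor with vector $(e,d)$. Inverting the conjugated identity and using uniqueness shows that $\varrho(i,j)$ becomes $\varrho(j,i)$ when $b$ and $c$ are exchanged. The same then holds for $\tau$, so it remains to prove \textbf{C6--C9} and \textbf{C17}.

\subsection{The rays \texorpdfstring{$(i,1)$}{(i,1)}}

Let $(d,e)=(i,1)$. Since $U\in R_+$, we have $U(x,0)=1$, and so $V(x,0)=(1+x)^c$ by \eqref{eq:bc}. Hence
\[
\varrho_1=[x^iy]\log U=b\,[x^i]V(x,0)=b\binom ci.
\]
As $\tau_1=g\varrho_1/(bc)$, this is \textbf{C6}.

A shadowed grading contributing to $\varrho_2$ has $j(\omega)=2$. By Lemma~\ref{lem:walk}(1), it distributes the total $2i$ over only two points of $N/\Z$, so one of its values $p$ on $N$ is at least $i$. Since $\binom ci$ divides $\binom cp$ in $\Q[c]$, it follows that $\varrho_1$ divides $\varrho_2$. Therefore $\tau_1(1)=\varrho_1/(bc)$ divides $\tau_2(1)=(\varrho_2-\varrho_1^2/2)/(bc)$, and \eqref{eq:next} gives \textbf{C17}.

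\subsection{The central ray and its neighbors}

Let $d=e=1$, so that $t=xy$, $R_+=\Bbbk[[t,y]]$, and $R_-=\Bbbk+x\,\Bbbk[[t,x]]$. By \eqref{eq:bc},
\[
1+yV=U^{1/b}C,\qquad 1+xU=V^{1/c}D,
\]
where $C\in R_-$ and $D\in R_+$ have constant term $1$. The only term of positive height in $(1+yV)/C$ is $y$, and all terms of $(1+xU)/D$ have height at least $-1$. Hence there are $\xi,\eta\in\Bbbk[[t]]$, with $\xi(0)=1$, such that
\[
U=(\xi+y)^b,\qquad V=(1+\eta x)^c.
\]
Multiplying the two factorizations by $x$ and by $y$ gives the identities
\[
x+tV=(\xi x+t)\,C\ \text{ in }\Bbbk[[t,x]],\qquad y+tU=(y+\eta t)\,D\ \text{ in }\Bbbk[[t,y]].
\]
Substitute $x=-t/\xi$ in the first and $y=-\eta t$ in the second. With $w=\eta t/\xi$, the results are $\xi=(1-w)^{-c}$ and $\eta=\xi^b(1-w)^b$. Consequently
\[
f^\circ=\xi^b=(1-w)^{-bc},\qquad \eta=(1-w)^{-b(c-1)},\qquad w=t\,(1-w)^{1-M}.
\]
By Lagrange inversion, for $n\ge1$ and $r>0$,
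\begin{equation}\label{eq:lagrange}
[t^n](1-w)^{-r}=\frac rn\binom{Mn+r-1}{n-1}=\frac{r}{Mn+r}\binom{Mn+r}{n}.
\end{equation}

Lemma~\ref{lem:lattice} gives $\tau(i,i)=[t^i](1-w)^{-g}$, so \eqref{eq:lagrange} proves \textbf{C7}. Since $\frac1{\ell+1}\binom{i-1}{\ell}=\frac1i\binom{i}{i-1-\ell}$, Vandermonde's identity evaluates the sum in \textbf{C8} as $\frac gi\binom{Mi+g-1}{i-1}$, which proves \textbf{C8}.

Finally, the nonconstant terms of the wall-functions in $\Theta_-$ have negative height, and those of height $-1$ are $\varrho(i,i-1)\,xt^{i-1}$ for $i\ge1$, where $\varrho(1,0)=c$. Modulo terms of height at most $-2$, we therefore have
\[
V=\Theta_-(y)/y\equiv1+\sum_{i\ge1}i\,\varrho(i,i-1)\,xt^{i-1}.
\]
Comparison with $V=(1+\eta x)^c$ gives $i\,\varrho(i,i-1)=c\,[t^{i-1}]\eta$. Let $i\ge2$. If $c>1$, apply \eqref{eq:lagrange} with $n=i-1$ and $r=b(c-1)$, for which $Mn+r=(ib-i+1)(c-1)$. This gives
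\[
\varrho(i,i-1)=\frac{bc}{i(ib-i+1)}\binom{(ib-i+1)(c-1)}{i-1}.
\]
If $c=1$, then $\eta=1$ and both sides vanish. Multiplying by $g/(bc)$ yields \textbf{C9} and completes the proof of Theorem~\ref{thm:conj}.\qed

\section{Final remarks}

We have not treated the remaining four conjectures of \cite{ERS}, of which \textbf{C11} is proved in \cite{Aka}. The paper \cite{BLMMR} also constructs a bijection on tight gradings that realizes the Weyl group symmetry. That is a separate result, which is neither used nor reproved here.

\end{document}
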